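\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\QC}{\mathsf{QC}}
\newcommand{\NAQC}{\mathsf{NAQC}}
\newcommand{\tvd}{d_{\mathrm{TV}}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\one}{\mathbf{1}}

\title{A Universal Tree for Markov Chains with Rewinding}
\author{Claude}
\date{Autonomous unpublished manuscript}

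\begin{document}
\maketitle

\begin{abstract}
Azarmehr, Behnezhad, Ghafari and Sudan (2026) introduced Markov chains with rewinding as a common framework for sublinear-time lower bounds. An algorithm grows a tree of partially observed transitions and must identify the state at the root. For chains with $n$ states, they gave a non-adaptive algorithm whose running time is the optimal query complexity raised to the power $O(n)$. They asked whether the exponent can be made independent of $n$ when the benchmark is the best non-adaptive strategy.

We show that it can, and that the exponent is $1+o(1)$. The reason is that a nearly optimal strategy need not depend on the chain at all. We construct one tree with $Q^{1+o(1)}$ nodes that, in every chain with a bounded number of states, distinguishes every pair of states that some tree with $Q$ edges distinguishes. A non-adaptive lower bound therefore only has to be proved against this tree. The same tree learns an unknown chain well enough to fool all non-adaptive strategies with $Q$ queries.
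\end{abstract}

\section{Introduction}

In this work we determine, up to a subpolynomial factor, the best non-adaptive way to query a \emph{Markov chain with rewinding}. The model is due to Azarmehr, Behnezhad, Ghafari and Sudan~\cite{ABGS}. An algorithm knows a Markov chain $M$ with $n$ states, but it sees only a function of each state that it visits. It may return to any earlier state and draw a fresh successor, so its queries form a rooted tree. It must decide which of two given states $a,b$ is at the root. The least number of queries that suffices is denoted $\QC_M(a,b)$. If the tree must be fixed in advance, the strategy is \emph{non-adaptive} and the least number is denoted $\NAQC_M(a,b)$.

\paragraph{The shape of the tree:} Different chains call for different trees. A wide star measures a small transition probability, and a long path lets a small difference accumulate. Any tree that recognizes some states can also be hung, as a test, from chosen nodes of another tree. The result is again a test, and the construction can be repeated. There are exponentially many ways to do this with $Q$ queries, and the choice can change the cost by polynomial factors.

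\subsection{Our Contributions}

The guiding question of~\cite{ABGS} is whether a nearly optimal strategy can be found efficiently. Their algorithm is non-adaptive and takes time $c(n)\cdot\QC_M(a,b)^{O(n)}$. They show that a non-adaptive algorithm needs such an exponent when it competes with adaptive strategies. Against non-adaptive strategies their guarantee is still $c(n)\cdot \NAQC_M(a,b)^{O(n)}$, and their Open Problem~2 asks:
\begin{quote}
\emph{Can a non-adaptive algorithm run in time $\NAQC_M(a,b)^C$ for an absolute constant $C$?}
\end{quote}
As in their theorem, we allow a constant that depends on $n$ outside the exponent. We prove that every $C>1$ is achievable, which is the best possible. Throughout, $Q^{1+o(1)}$ stands for
\[
Q\cdot\exp\big(O((\log Q)^{2/3}(\log\log Q)^2)\big),
\]
with an absolute implied constant.

\begin{theorem}\label{thm:alg}
There is a randomized non-adaptive algorithm that, given a partially observable Markov chain $M$ with $n$ states and two distinguishable states $a,b$, identifies the initial state with probability at least $2/3$ in expected time
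\[
n^2\cdot \NAQC_M(a,b)^{1+o(1)}+c(n).
\]
\end{theorem}

The algorithm does not search among trees. It uses $M$ only to decide how many queries to make and to interpret the answers. The shape of the tree is the same for all chains.

\begin{theorem}\label{thm:univ}
There are trees $U_Q$ with $Q^{1+o(1)}$ nodes and a function $Q_0$ with the following property. Let $M$ be any chain with $n$ states, and let $Q\ge Q_0(n)$. If $\NAQC_M(a,b)\le Q$, then the observations on $U_Q$ from $a$ and from $b$ are at total variation distance at least $1-1/Q$.
\end{theorem}

Since the queries do not depend on the chain, they are also useful when the chain is unknown. A \emph{model} is a chain with states and observations in $[n]$, together with an initial state.

\begin{corollary}\label{cor:learn}
Let $Q\ge Q_0(n)$. From the observations of an unknown model on $U_Q$, one can find, with probability at least $1-1/Q$, a model that is within total variation distance $1/10$ of it on every tree with at most $Q$ edges.
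\end{corollary}

So any decision problem about $n$-state models that has a non-adaptive algorithm with $Q$ queries can be solved by querying $U_Q$. (The corollary makes no claim about time.) We do not settle Open Problem~1 of~\cite{ABGS}, which concerns adaptive algorithms, and we have not tried to optimize $c(n)$ or $Q_0(n)$.

\subsection{Related Work}

The closest work is~\cite{ABGS}. We take from it the plan of testing finer and finer partitions of the states, and the way to turn one separated pair into a finer partition. Azarmehr, Behnezhad and Ghafari~\cite{ABG} characterize optimal rewinding for a different task, that of reaching a target state in a fully observable chain. Tests that may copy the state of a probabilistic system go back to Larsen and Skou~\cite{LS}, who characterized the pairs of states that such tests distinguish. Theorem~\ref{thm:univ} cannot be proved by containment, because a tree that contains all trees with $Q$ edges has $Q^{\Omega(\log Q)}$ nodes~\cite{CGC}.

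Several tools come from elsewhere. We compare experiments in the less noisy order of K\"orner and Marton~\cite{KM}, in its $\chi^2$ form~\cite{MP}. Replacing a channel by an erasure channel is a method of Polyanskiy and Wu~\cite{PW}, and a sharper form of Lemma~\ref{lem:eta} is in~\cite{OP}. Lemma~\ref{lem:shearer} is derived from Shearer's inequality~\cite{CGFS}. Lemma~\ref{lem:shift} is a discrete relative of the Nikolskii inequalities for shift-invariant spaces~\cite{BE}. Lemma~\ref{lem:rearrange} is an approximate version of the fact that nested sets maximize the expectation of a supermodular function~\cite{Lovasz}. The last step of Lemma~\ref{lem:flat} follows the analysis of the greedy algorithm in~\cite{NWF}. We also use heavy paths~\cite{ST}, and our weights form a multiplicative cascade in the sense of Mandelbrot~\cite{Mandelbrot}. We prove all the versions that we need.

\subsection{Connection to Sublinear-Time Graph Algorithms}

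Many hard instances for sublinear-time algorithms, such as those of~\cite{BRR}, divide the vertices into hidden groups. As explained in~\cite{ABGS}, an algorithm that finds no cycle is then querying a Markov chain whose states are the groups. When the number of groups is constant and the degrees grow, $n$ is fixed and $Q$ grows, which is our setting. For such chains, Theorem~\ref{thm:univ} gives a method for non-adaptive lower bounds that loses nothing in the exponent. If $U_Q$ fails, then $\NAQC>Q$. If it succeeds, then $\NAQC\le Q^{1+o(1)}$.

\subsection*{Paper Arrangement}

Section~\ref{sec:overview} gives two examples and outlines the proof. Section~\ref{sec:model} defines the model and collects facts about experiments. Section~\ref{sec:tree} constructs the tree and derives the results above from Theorem~\ref{thm:core}. That theorem is proved in Sections~\ref{sec:paths} to~\ref{sec:climb}.

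\section{Motivating Examples \& Technical Overview}\label{sec:overview}

\subsection{Example 1: Costs can add instead of multiplying}

The following chain is from~\cite[Section~2.1]{ABGS}. Only an absorbing sink is visible. The state $a$ moves to $b$, and $b$ moves back to $a$ except with probability $1/d$, when it moves to the sink. The states $a',b'$ behave in the same way, except that $a'$ stays in place with probability $1/d$.

A star with $O(d)$ leaves tells $\{a,a'\}$ from $\{b,b'\}$. To tell $a$ from $a'$, one can apply this test to about $d$ children of the root, at cost about $d^2$. It is better to walk $2d$ steps and apply the test once, at cost $O(d)$. The algorithm of~\cite{ABGS} always tests children, so its costs multiply, up to $n-2$ times. A nearly optimal tree must include long paths with well-placed tests.

\subsection{Example 2: The number of states matters}

Let $a_0\to a_1\to\dots\to a_\ell$ be a deterministic path. From $a_\ell$ the chain moves to a visible sink with probability $1/Q$, and otherwise to an absorbing state $b$ that looks like the $a_i$. For even $Q$ and $\ell\le Q/2$, a path of length $\ell$ followed by $Q/2$ leaves shows that $\NAQC(a_0,b)\le Q$. Any tree that distinguishes $a_0$ from $b$ needs $Q/3$ nodes at depth exactly $\ell+1$.

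Hence a tree that serves all chains with $n\le Q/2$ states has at least $(n-2)Q/3$ nodes, and the condition $Q\ge Q_0(n)$ cannot be dropped. The proof must use the fact that a chain with few states cannot mark a precise depth.

\subsection{Technical Overview}

We build a sequence of finer and finer partitions of the states, each of which our tree can test at nearly the optimal price. Suppose that the last partition does not separate $a$ from $b$. Among all trees and all pairs of states in a common class, consider the best rate of information per query. We show that our tree achieves nearly this rate for some such pair, which yields the next partition.

\paragraph{From trees to paths:} A subtree that gives weak information about its root can be replaced by a complete test that is run with small probability. Doing this along heavy paths, we find that nearly the best rate is achieved by a \emph{weighted path}. This is a single path in which each node has a budget for the tests that we already have.

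\paragraph{From paths to one path:} The budgets may still be arranged in exponentially many ways. We show that one random arrangement, the \emph{cascade}, is as good as all of them. The cascade cuts the path into $K$ blocks, gives each block a budget inversely proportional to its distance from the nearer end, multiplies these budgets by a common heavy-tailed factor, and recurses.

Two facts drive the comparison. First, a pattern of budgets with uniform stretches on both sides can be shifted at random, losing only a polylogarithmic factor in its marginal value. This holds because the value, as a function of the inside and the outside of a segment, has small approximate rank. Second, suppose that the blocks are long enough to pay for one partition and too short to reveal the next. Then their outputs are nearly independent given the classes at their ends. For such outputs, it is about as good to test all blocks with probability $p$ as to test a random $p$-fraction of them.

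Alternating these two operations flattens any pattern. A greedy argument then turns the loss in marginal value into a loss in budget, with almost no loss in value. This matters because the replacement is made in polynomially many places along the path.

\section{The Formal Model}\label{sec:model}

A \emph{partially observable Markov chain} is a triple $M=(\Omega,P,O)$. Here $\Omega$ is a set of $n$ states, $P$ is a transition matrix, and $O$ is an arbitrary function on $\Omega$. We use the tree form of the definitions in~\cite{ABGS}.

\begin{definition}[\textbf{Non-Adaptive Query Complexity}]
Let $T$ be a rooted tree with $|T|$ nodes. Give the root the state $x$. Draw the state $X_v$ of every other node independently from the row of $P$ indexed by the state of its parent. Let $T_x$ be the law of $(O(X_v))_{v\in T}$. Then $\NAQC_M(a,b)$ is the least number of edges of a tree with $\tvd(T_a,T_b)\ge1/3$. The states are \emph{distinguishable} if such a tree exists.
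\end{definition}

A non-adaptive algorithm chooses its tree before it makes any query. Arithmetic operations and random draws have unit cost.

For distributions on a finite set, let $H^2(\mu,\nu)=\sum_y(\sqrt{\mu(y)}-\sqrt{\nu(y)})^2$ and $\aff(\mu,\nu)=1-H^2(\mu,\nu)/2$. We use the following standard facts. The distance $H$ is a metric and does not increase under processing. Its square is jointly convex, and $\aff$ is multiplicative over independent samples. Also
\[
\tvd^2\le H^2\le 2\tvd,\qquad H^2\le\KL,\qquad 1-\tvd\le\aff\le\sqrt{2(1-\tvd)}.
\]
A sample $y$ from $\mu$ satisfies $\nu(y)\ge\mu(y)$ with probability at most $\aff(\mu,\nu)$. Finally, if $\mu\le t\nu$ pointwise, then factoring $\mu-\nu$ as a difference of squares gives
\begin{equation}\label{eq:chi}
\sum_y\frac{\mu(y)^2}{\nu(y)}-1=\sum_y \frac{(\mu(y)-\nu(y))^2}{\nu(y)}\le 4t\,H^2(\mu,\nu).
\end{equation}

\subsection{Experiments and Their Values}

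An \emph{experiment} $W$ on a finite set $\Theta$ maps each $\theta\in\Theta$ to a distribution $W_\theta$ on a finite set of outputs. A tree is an experiment on $\Omega$. When an experiment is chosen at random, all the random choices are part of its output. We write $\|F\|^2=\E F^2$.

\begin{definition}[\textbf{Value and Domination}]
A \emph{question} $q=(\pi,f)$ consists of a distribution $\pi$ on $\Theta$ and a function $f:\Theta\to[-1,1]$. With $\theta\sim\pi$ and $Y\sim W_\theta$, the \emph{value} of $W$ is
\[
V_q(W)=\big\|\E[f(\theta)\mid Y]\big\|^2 .
\]
We write $W\preceq_\varepsilon W'$ if $V_q(W)\le V_q(W')+\varepsilon$ for every question $q$.
\end{definition}

Observing more never lowers the value. The value of a random experiment is the average of the values. If $\pi$ is uniform on $\{x,x'\}$ and $f(x)=1=-f(x')$, then
\begin{equation}\label{eq:pair}
\tfrac12H^2(W_x,W_{x'})\le V_q(W)=\frac12\sum_y\frac{(W_x(y)-W_{x'}(y))^2}{W_x(y)+W_{x'}(y)}\le H^2(W_x,W_{x'}).
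\end{equation}

\begin{lemma}[Substitution]\label{lem:sub}
Let $F\in[-1,1]$, $Y_0$ and $\theta$ be random variables. Let $Y\sim W_\theta$ be independent of $(F,Y_0)$ given $\theta$. Then $\|\E[F\mid Y_0,Y]\|^2=\E_qV_q(W)$ for a random question $q$ whose law does not depend on $W$.
\end{lemma}
\begin{proof}
Condition on $Y_0$. Let $\pi$ be the conditional law of $\theta$, and let $f(\theta)=\E[F\mid Y_0,\theta]$.
\end{proof}

So replacing a part $W$ of an experiment by $W'\succeq_\varepsilon W$ lowers each value of the whole by at most $\varepsilon$. We use this for a subtree, where $\theta$ is the state at its root, and for a segment of a path, where $\theta$ is the pair of states at its ends.

Let $\phi\in[0,1]$ be a random variable with mean $\alpha>0$. Let $\nu$ be the law of a random variable $Y$, and let $\nu^\phi$ be its law after reweighting the probability space by $\phi/\alpha$. Then $\E[\phi\mid Y]=\alpha\nu^\phi(Y)/\nu(Y)$ and $\nu^\phi\le\nu/\alpha$. By~\eqref{eq:chi},
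\begin{equation}\label{eq:soft}
\Var\E[\phi\mid Y]\le4\alpha\,H^2(\nu^\phi,\nu).
\end{equation}

For an experiment $W$ on $\Omega$ and a partition $\cP$ of $\Omega$, let $h_\cP(W)$ be the maximum of $H^2(W_x,W_{x'})$ over $x,x'$ in a common class. Let $\eta_\cP(W)$ be the least $\eta\ge0$ such that $\Var\E[f\mid Y]\le\eta\Var f$ for all questions whose prior is supported on one class.

\begin{lemma}\label{lem:eta}
We have $h_\cP/2\le\eta_\cP\le4n\,h_\cP$. Moreover, $\eta_\cP$ is subadditive over experiments that are run independently on the same state.
\end{lemma}
\begin{proof}
The first inequality follows from~\eqref{eq:pair}. For the second, let $f$ have mean zero. By~\eqref{eq:soft} and convexity, $\Var\E[\one_{\theta=x}\mid Y]\le4\pi(x)h_\cP$. Hence
\[
\sqrt{\Var\E[f\mid Y]}\le\sum_x|f(x)|\sqrt{4\pi(x)h_\cP}\le\sqrt{4n\,h_\cP\Var f}.
\]
For two experiments with coefficients $\eta,\eta'$ and outputs $Y,Y'$, conditioning on $Y$ gives $\Var\E[f\mid Y,Y']\le\eta\Var f+\eta'\,\E\Var(f\mid Y)\le(\eta+\eta')\Var f$.
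\end{proof}

\subsection{Two Tools}

The first tool says that the value has small approximate rank, however large the experiment is.

\begin{lemma}\label{lem:rank}
Fix $\Theta$ and $0<\delta\le1/4$. There are $m=(\log(1/\delta))^{O_{|\Theta|}(1)}$ functions $\varphi_i$ of the question and $\psi_i$ of the experiment such that $|V_q(W)-\sum_{i\le m}\varphi_i(q)\psi_i(W)|\le\delta$ for all $q$ and $W$.
\end{lemma}
\begin{proof}
Let $w_y=(W_\theta(y))_\theta$. Then $V_q(W)=\sum_y\langle\pi f,w_y\rangle^2/\langle\pi,w_y\rangle$, where $0/0=0$. This makes sense for every nonnegative vector $\pi$. Its derivative in $\pi(\theta)$ has absolute value at most $\sum_y3W_\theta(y)=3$. So we may set all entries of $\pi$ below $\delta/(6|\Theta|)$ to zero, with error at most $\delta/2$.

Let $\bar\pi$ be obtained by rounding the remaining entries up to powers of two. There are $O(\log(|\Theta|/\delta))^{|\Theta|}$ choices for $\bar\pi$. The series
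\[
\frac1{\langle\pi,w_y\rangle}=\sum_{t\ge0}\frac{\langle\bar\pi-\pi,w_y\rangle^t}{\langle\bar\pi,w_y\rangle^{t+1}}
\]
has ratio at most $1/2$. Keeping $\lceil\log_2(2/\delta)\rceil$ terms changes the value, which is at most $1$, by at most $\delta/2$. For fixed $\bar\pi$, the result is a polynomial of degree $O(\log(1/\delta))$ in the entries of $\pi$ and $f$. Its coefficients depend only on $\bar\pi$ and $W$. Use one index $i$ for each choice of $\bar\pi$ and of a monomial.
\end{proof}

The second tool says that a random $p$-fraction of nearly independent variables explains about a $p$-fraction of the variance of any function. A very weak form of independence is enough.

\begin{lemma}\label{lem:shearer}
Let $Y=(Y_1,\dots,Y_J)$ have law $\nu$, where $\sum_y\nu(y)^2/\mu(y)\le R$ for some product distribution $\mu$. Let $g(Y)\in[-2,2]$ have mean zero. Let $S\subseteq[J]$ be an independent random set that contains each index with probability at most $p\le 1$. For $0<\delta\le1/4$,
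\[
\E_S\big\|\E[g\mid Y_S]\big\|^2\le O(\log^2(R/\delta))\cdot\big(p\|g\|^2+\delta\big).
\]
\end{lemma}
\begin{proof}
For any law $\nu'$, the chain rule and convexity give
\[
\KL(\nu'_S\,\|\,\mu_S)\le\sum_{i\in S}\E_{\nu'}\KL\big(\nu'(Y_i\mid Y_{<i})\,\|\,\mu_i\big).
\]
Hence $\E_S\KL(\nu'_S\|\mu_S)\le p\,\KL(\nu'\|\mu)\le p\ln\sum_y\nu'(y)^2/\mu(y)$. Let $\phi(Y)\in[0,1]$ have mean $\alpha>0$. We apply this bound to $\nu$ and to $\nu^\phi\le\nu/\alpha$. By~\eqref{eq:soft} and the triangle inequality for $H$,
\[
\E_S\Var\E[\phi\mid Y_S]\le8\alpha p\big(\ln(R/\alpha^2)+\ln R\big)\le16\big(p\alpha\ln(R/\delta)+\delta\big).
\]
Now split $g$ according to its sign and its magnitude, rounded up to a power of two. This gives $g=g_0+\sum_i\gamma_i\phi_i$ with $|g_0|\le\delta$ and $O(\log(1/\delta))$ further terms. The $\phi_i$ have disjoint supports and values in $\{0\}\cup(1/2,1]$. Therefore $\sum_i\gamma_i^2\,\E\phi_i\le2\|g\|^2$, and also $\sum_i\gamma_i^2=O(1)$. The lemma follows by the Cauchy--Schwarz inequality over these terms.
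\end{proof}

\section{A Nearly Optimal Non-Adaptive Algorithm}\label{sec:tree}

\subsection{The Tree}

The construction has one integer parameter $r\ge2$. Let
\[
B=2^r,\qquad K=2^{r^2},\qquad Q=2^{r^3},\qquad\delta=Q^{-20}.
\]
Rounding a number up to this form of $Q$ costs a factor $2^{O(r^2)}$, which our bounds absorb.

A \emph{boost} is a random power of two $\xi\in[1,Q^2]$ with $\Pr(\xi\ge2^i)=2^{-i}$ for $0\le i\le 2r^3$. Thus
\begin{equation}\label{eq:boost}
\E\xi=1+r^3,\qquad\Pr(\xi\ge x)\ge\frac1{2x}\quad\text{for }1\le x\le Q^2.
\end{equation}
For $i\in[K]$, let $d_i=\min(i,K+1-i)$. Let $Z=\E\xi\cdot\sum_i1/d_i=O(r^5)$.

\begin{definition}[\textbf{Cascade}]
The \emph{cascade} $\Gamma_s(c)$ with scale $s$ and budget $c$ is a random sequence of $K^s$ weights. The cascade $\Gamma_0(c)$ is the single weight $c$. For $s\ge1$, draw one boost $\xi$ and concatenate independent cascades
\[
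\Gamma_{s-1}\Big(\frac{c\,\xi}{Zd_i}\Big),\qquad i=1,\dots,K.
\]
\end{definition}

The weights are $c$ times random multipliers whose law does not depend on $c$. Their expected sum is $c$, and the last weight is always at least $c/Z^s$.

\begin{definition}[\textbf{Spines and Universal Trees}]
The tree $\cU_0(c)$ is a single node. For $j\ge0$, define two random trees.
\begin{itemize}
\item The \emph{spine} $\cS_j(s,c)$ is a path with $K^s$ edges that starts at the root. Its other nodes receive the weights of $\Gamma_s(c)$. A node with weight $w$ draws a boost $\xi$ and becomes the root of an independent copy of $\cU_j(w\xi)$.
\item The tree $\cU_{j+1}(c)$ consists of independent spines with a common root. It has $\lfloor c/c'\rfloor$ copies of $\cS_j(s,c')$ for every $s\in\{0,\dots,r+1\}$ and every power of two $c'\in[K^s,Q^2]$.
\end{itemize}
\end{definition}

By induction, $\cU_j(c)$ can be coupled to be a subtree of $\cU_{j'}(c')$, with the same root, whenever $j\le j'$ and $c\le c'$.

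Suppose that $\cU_j(c)$ has at most $e_jc$ edges in expectation for all $c$. Then $\cS_j(s,c)$ has at most $(1+e_j\E\xi)c$ edges in expectation when $c\ge K^s$. So we may take $e_0=0$ and $e_{j+1}=(r+2)(2r^3+1)(1+e_j\E\xi)$, which gives $e_j=r^{O(j)}$.

Let $c_r=Q\cdot2^{r^2\log^2r}$, and let $\bU^{(r)}$ be $\cU_r(c_r)$ conditioned on having at most $2e_rc_r=Q^{1+o(1)}$ edges. The condition holds with probability at least $1/2$. So $\bU^{(r)}$ can be sampled in expected time $Q^{1+o(1)}$, by restarting whenever the tree grows too large. Our main technical result is the following.

\begin{theorem}\label{thm:core}
For every $n$ there is $r_0(n)$ such that the following holds for $r\ge r_0(n)$. Let $a,b$ be states of a chain with $n$ states. If $\tvd(T_a,T_b)\ge1/12$ for some tree $T$ with at most $Q$ edges, then
\[
\E_{U\sim\bU^{(r)}}\big[1-\tvd(U_a,U_b)\big]\le3Q^{-2}.
\]
\end{theorem}

\subsection{The Algorithm}

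The algorithm tries $r=2,3,\dots$ in turn.
\begin{enumerate}
\item Sample $U\sim\bU^{(r)}$.
\item Using the description of $M$, simulate $1000r$ samples from each of $U_a$ and $U_b$. Classify every sample by maximum likelihood.
\item If the fraction of errors is at most $1/10$ in both cases, query $U$ on the hidden initial state, output the more likely of $a$ and $b$, and stop.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Only the final tree is queried, so the algorithm is non-adaptive. By Hoeffding's inequality, a tree whose error probability from $a$ or from $b$ exceeds $1/5$ is accepted in round $r$ with probability at most $e^{-20r}$. The total error is thus at most $1/5+\sum_re^{-20r}<1/3$.

Likelihoods are computed from the leaves upward by
\[
L_v(x)=\one[O(x)\text{ is the observation at }v]\prod_{u\text{ child of }v}\ \sum_yP(x,y)L_u(y).
\]
So round $r$ takes expected time $n^2Q_r^{1+o(1)}$, where $Q_r=2^{r^3}$. Let $r^*$ be the least $r\ge r_0(n)$ with $Q_r\ge\NAQC_M(a,b)$. The rounds up to $r^*$ take the time claimed.

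The two error probabilities of maximum likelihood sum to $1-\tvd(U_a,U_b)$. By Theorem~\ref{thm:core}, a round $r\ge r^*$ fails to stop with probability at most $3000r\,Q_r^{-2}$. The later rounds therefore add $n^2\sum_{r}3000r\,Q_r^{-2}Q_{r+1}^{1+o(1)}=O(n^2)$ to the expected time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ} and Corollary~\ref{cor:learn}]
Let $Q_0$ be an increasing function that grows fast enough. Given $Q$, it suffices to treat the largest $n$ with $Q\ge Q_0(n)$, because we can add unreachable states and rename observations. Let $U$ consist of $r$ independent copies of $\bU^{(r)}$ with a common root.

A \emph{grid model} is a model whose transition probabilities are multiples of $Q^{-5}$. There are at most $Q^{6n^2}$ of them. Every model can be rounded to a grid model that is within distance $Q^{-2}$ of it on all trees with at most $Q^2$ edges. Call two grid models \emph{far} if they are at distance at least $1/12$ on some tree with at most $Q$ edges.

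Apply Theorem~\ref{thm:core} to the disjoint union of two far models. Their expected affinity on one copy of $\bU^{(r)}$ is at most $3/Q$, so on $U$ it is at most $(3/Q)^r$. The sum of the affinities of all far pairs has expectation at most $Q^{12n^2}(3/Q)^r\le Q^{-3}$. With probability at least $1-1/Q$, this sum is at most $Q^{-2}$. Let $U_Q$ be such an outcome.

If $\NAQC_M(a,b)\le Q$, the roundings of $(M,a)$ and $(M,b)$ are far. The original models are then at distance at least $1-3Q^{-2}$ on $U_Q$. For the corollary, output the grid model of maximum likelihood. It is far from the rounding of the true model with probability at most $2Q^{-2}$. Otherwise it is within $1/12+Q^{-2}\le1/10$ of the true model on every tree with at most $Q$ edges.
\end{proof}

\section{From Trees to Weighted Paths}\label{sec:paths}

We now begin the proof of Theorem~\ref{thm:core}. Fix $M,a,b$ as in its statement, and let $r$ be large in terms of $n$. The notation $O_n(\cdot)$ hides constants that depend only on $n$.

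We first perturb the chain: each step moves to a uniformly random state with probability $Q^{-4}$. This changes $T_x$ by at most $Q^{-2}$ for every tree with at most $Q^2$ edges. Until the end of Section~\ref{sec:climb} we work with the perturbed chain. All entries of $P$, and hence of its positive powers, are now at least $Q^{-5}$. Some tree with at most $Q$ edges still has $\tvd(T_a,T_b)\ge1/13$.

\subsection{Ladders and Probes}

Consider partitions $\cP_0,\cP_1,\dots,\cP_k$, each strictly refining the previous one, where $\cP_0=\{\Omega\}$ and $\cP_1$ groups the states by their observation. Write $h_j$ and $\eta_j$ for $h_{\cP_j}$ and $\eta_{\cP_j}$. Set $\tau_0=0$. If $\cP_{j-1}$ does not separate $a$ from $b$, define the \emph{threshold}
\[
\tau_j=\min_T\frac{2|T|}{h_{j-1}(T)}.
\]
It measures the cost of learning anything beyond $\cP_{j-1}$. Since $h_{j-1}\le2$, the minimum is attained by a tree with at most $\tau_j$ nodes. The thresholds are nondecreasing. The one-node tree shows that $\tau_1=1$, and the tree that distinguishes $a$ from $b$ shows that $\tau_j\le400Q$.

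\begin{definition}[\textbf{Ladder}]
Let $A\ge1$ be a power of two. The partitions form a \emph{ladder with overhead $A$} if $\cP_{k-1}$ does not separate $a$ from $b$ and the following holds for $1\le j\le k$. For every root state, its class in $\cP_j$ can be computed from the output of $\cU_j(A\tau_j)$ with error probability at most $j\delta$.
\end{definition}

The pair $\cP_0,\cP_1$ is a ladder with overhead $1$. From now on, fix a ladder with overhead $A=r^{O_n(r^2)}$ whose last partition $\cP_k$ does not separate $a$ from $b$. Then $\tau_{k+1}$ is defined. Our goal is to extend the ladder.

\begin{definition}[\textbf{Probes and Weighted Paths}]
A \emph{probe} of weight $w$ on a state $x$ draws a boost $\xi$. It outputs $\xi$ and the class of $x$ in $\cP_j$, for the largest $j\le k$ with $\tau_j\le w\xi$. The \emph{weighted path} $(w_1,\dots,w_L)$ runs the chain $X_0,X_1,\dots,X_L$ and applies an independent probe of weight $w_t$ to $X_t$ for $1\le t\le L$.
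\end{definition}

Probes make no errors, and they appear only in the analysis.

\subsection{Removing the Branches}

\begin{lemma}\label{lem:erase}
Let $T$ be a tree and $0<\gamma<1$. Let $W$ be the experiment that applies a probe of weight $w=16n^2|T|/\gamma$ and, independently with probability $\min(1,\eta_k(T)/(1-\gamma))$, also reveals the state. Then $T\preceq_0W$.
\end{lemma}
\begin{proof}
In this proof only, let $\cP_{k+1}$ be the partition into singletons. Fix a question. Let $f_0=\E f$ and $f_j=\E[f\mid\cP_j]-\E[f\mid\cP_{j-1}]$ for $1\le j\le k+1$. Let $p_j$ be the probability that $W$ reveals the class in $\cP_j$ or in a finer partition. By orthogonality,
\[
V_q(W)=\sum_{j=0}^{k+1}p_j\|f_j\|^2.
\]
Let $i$ be the largest index with $p_i=1$, and let $Y$ be the output of $T$. For $j>i$, the function $f_j$ has mean zero on each class of $\cP_{j-1}$. Therefore
\[
\|\E[f_j\mid Y,\cP_i]\|^2\le\|\E[f_j\mid Y,\cP_{j-1}]\|^2\le\eta_{j-1}(T)\|f_j\|^2.
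\]
We give $T$ the class in $\cP_i$ for free and apply the triangle and Cauchy--Schwarz inequalities. With $0/0=0$, this gives
\[
V_q(T)\le\sum_{j\le i}\|f_j\|^2+\Big(\sum_{j>i}\frac{\eta_{j-1}(T)}{p_j}\Big)\Big(\sum_{j>i}p_j\|f_j\|^2\Big).
\]
For $i<j\le k$, we have $p_j\ge w/(2\tau_j)$ by~\eqref{eq:boost}, and $\eta_{j-1}(T)\le8n|T|/\tau_j$ by Lemma~\ref{lem:eta}. Each of these ratios is thus at most $\gamma/n$. If $k+1>i$, the ratio for $j=k+1$ is at most $1-\gamma$. The ratios sum to at most $1$, which proves the lemma.
\end{proof}

\begin{lemma}\label{lem:path}
There is a weighted path $W$ of length at most $\tau_{k+1}$, with all weights at least $1$ and total weight $c_0\le r^{O_n(1)}\tau_{k+1}$, such that, as an experiment on $X_0$,
\[
h_k(W)\ge r^{-O_n(1)}\,c_0/\tau_{k+1}.
\]
\end{lemma}
\begin{proof}
Let $D=2r^3$, $\gamma=1/(2D)$ and $C=16n^2/\gamma$. Consider the weighted paths of length at most $\tau_{k+1}$ with positive integer weights of sum at most $C\tau_{k+1}$. Let $\beta$ be the largest ratio of $\eta_k$ to total weight among them.

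Call a tree \emph{planted} if its root has exactly one child. We show by induction on $i$ that every planted tree $T$ with $m\le\tau_{k+1}$ edges and $m<2^i$ satisfies
\begin{equation}\label{eq:planted}
\eta_k(T)\le i(1-\gamma)^{-i}C\beta m.
\end{equation}
The case $i=0$ is vacuous. Let $v_0,v_1,\dots,v_L$ be the path from the root to a leaf that always enters a largest subtree. For $t\ge1$, let $T^t$ consist of $v_t$ and the branches that leave the path there. Then $\sum_t|T^t|=m$.

Each $T^t$ is made of its root and some planted trees with at most $m/2$ edges each. The observation at the root has $\eta_k=0$, because $\cP_k$ refines $\cP_1$. Subadditivity and the induction hypothesis give
\[
\sum_t\eta_k(T^t)\le(i-1)(1-\gamma)^{-(i-1)}C\beta m.
\]
Replace every $T^t$ by the experiment of Lemma~\ref{lem:erase}. By Lemma~\ref{lem:sub}, this does not lower $\eta_k$. With probability at most $\sum_t\eta_k(T^t)/(1-\gamma)$ some state is revealed, and then we use the bound $\eta_k\le1$. Otherwise the experiment is a weighted path of total weight $Cm$, so its $\eta_k$ is at most $C\beta m$. This proves~\eqref{eq:planted}.

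Since $2^D>\tau_{k+1}$ and $(1-\gamma)^{-D}\le2$, subadditivity gives $\eta_k(T)\le2DC\beta|T|$ for every tree with at most $\tau_{k+1}$ nodes. The tree that attains $\tau_{k+1}$ has $\eta_k(T)\ge h_k(T)/2=|T|/\tau_{k+1}$. Hence $\beta\ge1/(2DC\tau_{k+1})$. Take a path that attains $\beta$ and use $h_k\ge\eta_k/(4n)$.
\end{proof}

\section{From Weighted Paths to Cascades}\label{sec:merge}

We now regard $\Gamma_s(c)$ as a random weighted path. Its output includes all the boosts. So for $c\le c'$, the output of $\Gamma_s(c)$ is a function of the output of $\Gamma_s(c')$.

When we apply $h_j$ to a weighted path, its input is the first state $X_0$. When we speak of values and domination, its input is the pair $(X_0,X_L)$, and the chain is conditioned on both ends. This allows us to use Lemma~\ref{lem:sub} on segments.

\begin{definition}[\textbf{Safe Budget}]
A budget $c$ is \emph{safe at scale $s\ge1$} if there is $j\le k$ such that:
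\begin{enumerate}
\item[(S1)] the output of $\Gamma_{s-1}(c/K)$ always determines the class of its last state in $\cP_j$;
\item[(S2)] $h_j(\Gamma_{s-1}(c))\le1/(nK)$.
\end{enumerate}
\end{definition}

Fix $s$ and a safe budget $c$. For $\bu=(u_1,\dots,u_J)$, let $\Gamma[\bu]$ be the concatenation of independent \emph{blocks} $\Gamma_{s-1}(u_1),\dots,\Gamma_{s-1}(u_J)$. This section proves the following lemma.

\begin{lemma}[Merging]\label{lem:merge}
There is $\Lambda=r^{O_n(r)}$, depending only on $n$ and $r$, such that if $u_1+\dots+u_K\le c$, then
\[
\Gamma[u_1,\dots,u_K]\preceq_{\Lambda\delta}\Gamma_s(\Lambda c).
\]
\end{lemma}

A \emph{profile} is a vector of length $J\le K$ with entries in $[c/K,c]$. We write $\vee$ for the entrywise maximum, and $\lambda\one$ for a constant profile. In the next two lemmas we fix $J$, a question $q=(\pi,f)$ and a \emph{floor} $\lambda\in[c/K,c]$. For a profile $\bu\ge\lambda\one$, its \emph{marginal value} is
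\[
\Delta(\bu)=V_q(\Gamma[\bu])-V_q(\Gamma[\lambda\one]).
\]
It is nonnegative and nondecreasing in $\bu$.

\subsection{Shifting}

\begin{lemma}\label{lem:shift}
Suppose that the first $d$ and last $d$ entries of a profile $\bu\ge\lambda\one$ all equal $\sigma$, where $2d\le J$. Let $\bu^t$ be the cyclic shift of $\bu$ by $t$ places, where $t$ is a uniformly random integer with $|t|<d$. Then
\[
\Delta(\bu)\le r^{O_n(1)}\big(\E_t\Delta(\bu^t)+\delta\big).
\]
\end{lemma}
\begin{proof}
Write $\bu$ as the word $\sigma^d\,\bv\,\sigma^d$. For $x,y\in\{0,\dots,d-1\}$,
\[
\bu^{x-y}=\sigma^x\,\big(\sigma^{d-y}\,\bv\,\sigma^y\big)\,\sigma^{d-x}.
\]
The part in parentheses has fixed length and depends only on $y$. The rest depends only on $x$. By Lemma~\ref{lem:sub}, the value of $\Gamma[\bu^{x-y}]$ is the average value of an experiment determined by $y$, over a distribution of questions determined by $x$.

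Apply Lemma~\ref{lem:rank} with $\Theta=\Omega^2$. The $d\times d$ matrix $(\Delta(\bu^{x-y}))_{x,y}$ is then entrywise within $\delta$ of a matrix of rank $m=r^{O_n(1)}$. The trace of a matrix is at most its rank times its spectral radius, and the spectral radius is at most the largest absolute row sum. Therefore
\[
d\big(\Delta(\bu)-\delta\big)\le m\Big(\sum_{|t|<d}\Delta(\bu^t)+d\delta\Big).\qedhere
\]
\end{proof}

\subsection{Rearranging}

For a random nonnegative vector $\bu$ and $0<p<1$, let
\[
u_i^*(p)=\min\{x\ge0:\Pr(u_i>x)\le p\}.
\]
The \emph{rearrangement} $\bu^*$ is the vector $\bu^*(p)$ for one uniformly random $p$. For $x\ge0$, we have $u_i^*(p)>x$ exactly when $p<\Pr(u_i>x)$. So each entry keeps its law, but the entries are now large at the same time.

\begin{lemma}\label{lem:rearrange}
Let $\bu\ge\lambda\one$ be drawn uniformly from a list of at most $K$ profiles. Then
\[
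\E\Delta(\bu)\le r^{O(1)}\big(\E\Delta(\bu^*)+\delta\big).
\]
\end{lemma}
\begin{proof}
Let $Y=(Y_1,\dots,Y_J)$ be the outputs of the blocks of $\Gamma[c\one]$, and let $\nu$ be the law of $Y$ when the two end states have law $\pi$. The output under any profile is obtained by applying a function to each $Y_i$. Let $j$ witness that $c$ is safe. By (S1), this function of $Y_i$ always determines the class $C(Y_i)\in\cP_j$ of the last state of block $i$.

\emph{Step 1: near-independence.} Let $\bar\nu$ be the law of $Y$ when the first state has its marginal under $\pi$ and the chain runs freely. All entries of the powers of $P$ are at least $Q^{-5}$, so $\nu\le Q^5\bar\nu$. Let $W_x$ be the law of the output of one block started freely from $x$. For a class $C$, let $\mu_C$ be the average of $W_x$ over $x\in C$. Define
\[
\mu(y)=\bar\nu(y_1)\prod_{i\ge2}\mu_{C(y_{i-1})}(y_i).
\]
For $i\ge2$, the law $\bar\nu(y_i\mid y_{<i})$ is a mixture of the $W_x$ with $x\in C=C(y_{i-1})$. It is at most $n\mu_C$. By (S2) and convexity, its squared distance $H^2$ from $\mu_C$ is at most $1/(nK)$. We sum over $y_J,y_{J-1},\dots$ in turn and use~\eqref{eq:chi}. This gives $\sum_y\bar\nu(y)^2/\mu(y)\le(1+4/K)^K$, and hence $\sum_y\nu(y)^2/\mu(y)\le Q^{12}$.

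Let $o$ be the output under a fixed profile. It determines all the classes $C(Y_i)$, so $\mu(\cdot\mid o)$ is a product distribution. Let $R_o=\sum_y\nu(y\mid o)^2/\mu(y\mid o)$. By the Cauchy--Schwarz inequality,
\[
\sum_o\nu(o)\sqrt{R_o}=\sum_o\sqrt{\mu(o)}\Big(\sum_{y\text{ giving }o}\frac{\nu(y)^2}{\mu(y)}\Big)^{1/2}\le Q^6.
\]
Thus $R_o\le Q^{12}/\delta^2$ except with probability $\delta$.

\emph{Step 2: a martingale decomposition.} Let $\cG_0$ be the output under $\lambda\one$. For $1\le\ell\le r^2+1$, let $\cG_\ell$ be the output under $\bu^*(2^{-\ell})$. These profiles increase with $\ell$. The last one is at least every profile in the list, because $2^{-r^2-1}<1/K$. Let $g_\ell=\E[f\mid\cG_\ell]-\E[f\mid\cG_{\ell-1}]$.

Let $S_\ell$ be the set of blocks where $\bu$ exceeds the profile that defines $\cG_{\ell-1}$. It contains each block with probability at most $2^{1-\ell}$. For a fixed $\bu$, the output $\cG^{\bu}$ under $\bu$ is determined by $\cG_{\ell-1}$ and $Y_{S_\ell}$. Therefore
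\[
\Delta(\bu)=\Big\|\sum_\ell\E[g_\ell\mid\cG^{\bu}]\Big\|^2\le(r^2+1)\sum_\ell\big\|\E[g_\ell\mid\cG_{\ell-1},Y_{S_\ell}]\big\|^2.
\]
Given $\cG_{\ell-1}$, the function $g_\ell$ has mean zero. By Step~1, Lemma~\ref{lem:shearer} applies conditionally with $R=Q^{12}/\delta^2$, except on an event that contributes at most $4\delta$. So the average of term $\ell$ over $\bu$ is at most $r^{O(1)}(2^{-\ell}\|g_\ell\|^2+\delta)$. Finally, by monotonicity,
\[
2^{-\ell}\|g_\ell\|^2\le2^{-\ell}\Delta(\bu^*(2^{-\ell}))\le\int_0^{2^{-\ell}}\Delta(\bu^*(p))\,dp\le\E\Delta(\bu^*).\qedhere
\]
\end{proof}

\subsection{Flattening}

For a vector of length $J$, let $\partial(i)=\min(i,J+1-i)$ and
\[
\Phi(\bu)=\sum_iu_i/\partial(i).
\]

\begin{lemma}\label{lem:flat}
There is $\Lambda_1=r^{O_n(r)}$ with the following property. For every profile $\bu$ there is a random height $\lambda^*\in[c/K,c]$ with $\E\lambda^*\le\Lambda_1\Phi(\bu)$ and $\Gamma[\bu]\preceq_{\Lambda_1\delta}\Gamma[\lambda^*\one]$.
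\end{lemma}
\begin{proof}
\emph{Step 1: widening the margins.} We define random numbers $\sigma_\ell$ and vectors $\bv_\ell$ for $0\le\ell\le r$, such that $\bv_\ell$ vanishes wherever $\partial(i)\le2B^\ell$. Let $\sigma_0$ be the largest $u_i$ with $\partial(i)\le2$, and let $\bv_0$ be $\bu$ with these entries set to zero. Note that $\sigma_0\le2\Phi(\bu)$.

Suppose that $\sigma_\ell$ and $\bv=\bv_\ell$ are given, and put $d=B^\ell$. If $\bv=0$, we change nothing. Otherwise $J>4d$. Let $\bv^t$ be the shift of $\bv$ by a uniformly random $t$ with $|t|<d$, and draw $\bv^*$ from the rearrangement of $\bv^t$. Let $\sigma'$ be the largest $v_i^*$ with $\partial(i)\le2dB$. Set $\sigma_{\ell+1}=\sigma_\ell\vee\sigma'$, and let $\bv_{\ell+1}$ be $\bv^*$ with these entries set to zero.

A shift at most halves $\partial(i)$ for a nonzero entry, and rearranging preserves the mean of each entry. Hence $\E\Phi(\bv_{\ell+1})\le2\Phi(\bv)$. Also,
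\[
\Pr(\sigma'>x)=\max_{\partial(i)\le2dB}\Pr(v_i^t>x)\le\frac1d\,\big|\{i:\partial(i)\le3dB,\ v_i>x\}\big|.
\]
Integrating over $x$ gives $\E\sigma'\le3B\,\Phi(\bv)$. Since $B^r=K$, we end with $\bv_r=0$, $\sigma_r\le c$ and
\[
\E\sigma_r\le2\Phi(\bu)+3B\sum_{\ell<r}2^\ell\Phi(\bu)\le3B^2\Phi(\bu).
\]
This construction involves neither a question nor a floor.

Now fix any question and any floor $\lambda$. Rearranging commutes with taking the maximum with a constant. So Lemmas~\ref{lem:shift} and~\ref{lem:rearrange} and monotonicity give, conditionally on $(\sigma_\ell,\bv_\ell)$,
\[
\Delta\big((\lambda\vee\sigma_\ell)\one\vee\bv_\ell\big)\le r^{O_n(1)}\Big(\E\Delta\big((\lambda\vee\sigma_{\ell+1})\one\vee\bv_{\ell+1}\big)+\delta\Big).
\]
Write $F(x)=V_q(\Gamma[x\one])$. Chaining these $r$ inequalities, we find $\Lambda_0=r^{O_n(r)}$, with $\Lambda_0\ge1$, such that
\begin{equation}\label{eq:marginal}
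V_q(\Gamma[\bu])-F(\lambda)\le\Lambda_0\big(\E F(\lambda\vee\sigma_r)-F(\lambda)+\delta\big).
\end{equation}

\emph{Step 2: raising the floor.} Let $\lambda_i$ be the maximum of $c/K$ and $i$ independent copies of $\sigma_r$. Let
\[
\varepsilon_i=V_q(\Gamma[\bu])-\E F(\lambda_i)-\Lambda_0\delta.
\]
Averaging~\eqref{eq:marginal} over $\lambda=\lambda_i$ gives $\varepsilon_i\le\Lambda_0(\varepsilon_i-\varepsilon_{i+1})$, that is, $\varepsilon_{i+1}\le(1-1/\Lambda_0)\varepsilon_i$. Since $\varepsilon_0\le1$, we have $\varepsilon_N\le\delta$ for $N=\lceil\Lambda_0\ln(1/\delta)\rceil$.

Take $\lambda^*=\lambda_N$. Its law does not depend on the question, so $\Gamma[\bu]\preceq_{(\Lambda_0+1)\delta}\Gamma[\lambda^*\one]$. As $c/K\le u_1\le\Phi(\bu)$, we also have $\E\lambda^*\le(1+3B^2N)\Phi(\bu)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:merge}]
Raise every $u_i$ to at least $c/K$. Then $\bu$ is a profile with sum at most $2c$. We cut it into intervals whose lengths shrink geometrically toward the two ends, and we flatten each interval.

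A cut at $t$ separates block $t$ from block $t+1$. Let $\Psi(t)=\sum_iu_i/|i-t-\frac12|$. The interval $I$ between cuts $t<t'$ satisfies $\Phi(\bu|_I)\le\Psi(t)+\Psi(t')$. We have $\Psi(0),\Psi(K)\le4c$ and $\sum_{t=0}^K\Psi(t)=O(r^2c)$.

Cut at $0$ and $K$. For each $0\le\ell\le r^2-2$, choose one cut with $t\in[2^\ell,2^{\ell+1})$ and one with $K-t\in[2^\ell,2^{\ell+1})$. By averaging, both can be chosen with $\Psi(t)=O(r^2c/2^\ell)$. This gives at most $2r^2$ intervals. With $D_I=\max_{i\in I}d_i$, each of them satisfies
\[
\Phi(\bu|_I)=O(r^2c/D_I).
\]
By Lemmas~\ref{lem:flat} and~\ref{lem:sub}, we may replace the intervals by constant profiles of independent random heights $\lambda_I^*$, with total error at most $2r^2\Lambda_1\delta$. Let $\zeta=\max_ID_I\lambda_I^*$. Block $i$ now has budget at most $\zeta/d_i$. Moreover, $\zeta\le Kc$, and $\E\zeta\le\Lambda_2c$ for some $1\le\Lambda_2=O(r^4\Lambda_1)$.

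By Markov's inequality and~\eqref{eq:boost}, $\zeta$ is stochastically dominated by $2\Lambda_2c\,\xi$ for a boost $\xi$. So we may raise the budget of block $i$ to $2\Lambda_2c\,\xi/d_i$. The result is exactly $\Gamma_s(2Z\Lambda_2c)$.
\end{proof}

\section{Extending the Ladder}\label{sec:climb}

We first check that spines implement cascades.

\begin{lemma}\label{lem:real}
Let $s\le r+1$ and $c\ge K^s$. Put $W=\Gamma_s(c)$ and $S=\cS_k(s,Ac)$. Then
\[
H^2(W_x,W_y)\le2H^2(S_x,S_y)+Q^{-10}
\]
for all states $x,y$. In particular, $h_j(\Gamma_s(c))\le r^{O_n(1)}Ac/\tau_{j+1}$ for all $j\le k$.
\end{lemma}
\begin{proof}
Use the same boosts in $W$ and $S$. If a probe of $W$ reveals a class of $\cP_j$, then the corresponding node of $S$ carries a tree that contains $\cU_j(A\tau_j)$. By the definition of a ladder, the output of $W$ can be computed from that of $S$, except with probability $K^sn\delta\le Q^{-17}$. The first claim follows from the triangle inequality and $H^2\le2\tvd$.

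For the second, the definition of $\tau_{j+1}$ gives $h_j(S)\le2\,\E|S|/\tau_{j+1}$. We have $\E|S|\le r^{O_n(1)}Ac$ and $Q^{-10}\le1/\tau_{j+1}$.
\end{proof}

\begin{lemma}\label{lem:good}
There are $s\le r+1$ and $c\ge K^s$ such that $h_k(\Gamma_s(c))\ge r^{-O_n(r^2)}\,c/\tau_{k+1}$.
\end{lemma}
\begin{proof}
Take the path $W$ of Lemma~\ref{lem:path}, with total weight $c_0$. Append nodes of weight $1$ until its length is a power $K^{s^*}$. Then $s^*\le r+1$, and the total weight is at most $2Kc_0$. We will merge its nodes into one cascade, one scale at a time.

By Lemma~\ref{lem:real}, there is $G=r^{O_n(r^2)}$ with $G\ge KZ^r$ and
\begin{equation}\label{eq:guard}
h_j(\Gamma_s(c))\le\frac{Gc}{nK\tau_{j+1}}\qquad\text{for }j\le k,\ s\le r+1,\ c\ge K^s.
\end{equation}
Call the intervals $[\tau_j/G,\,G\tau_j)$, for $1\le j\le k$, \emph{zones}. Let $z(x)$ be the number of $j\in[k]$ with $G\tau_j\le x$.

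\emph{Budgets.} Divide the path into consecutive segments of length $K^s$, for each $s\le s^*$. We assign a budget $\hat c$ to each segment. For $s=0$, it is the weight of the node. For $s\ge1$, let $c^-$ be the sum of the budgets of the $K$ subsegments. Let $c$ be the least number that is at least $c^-$ and lies in no zone, and set $\hat c=\Lambda c$. Note that $c\ge K^s$.

The interval $[c^-,c)$ is covered by zones whose right ends lie in $(c^-,c]$. Hence $c\le c^-\,G^{2(z(c)-z(c^-))}$. Since $z$ is nondecreasing, induction on $s$ shows that a segment of total weight $w$ has
\[
\hat c\le\Lambda^sG^{2z(\hat c)}w.
\]
So all budgets are at most $r^{O_n(r^2)}c_0\le r^{O_n(r^2)}\tau_{k+1}$.

\emph{Safety.} Consider the number $c$ chosen for a segment of scale $s\ge1$, and let $j=z(c)$. The last weight of $\Gamma_{s-1}(c/K)$ is at least $c/(KZ^r)\ge\tau_j$, so (S1) holds. If $j<k$, then $c<\tau_{j+1}/G$ because $c$ lies in no zone, and (S2) follows from~\eqref{eq:guard}. If $j=k$ and (S2) fails, then $h_k(\Gamma_{s-1}(c))>1/(nK)$. In that case the lemma holds with this cascade, by our bound on the budgets. We may therefore assume that every such $c$ is safe.

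\emph{Merging.} Apply Lemma~\ref{lem:merge} to all segments, from the shortest to the longest, using Lemma~\ref{lem:sub} each time. There are at most $Q^2$ applications. Let $\hat c$ be the budget of the whole path. Then $\Gamma_{s^*}(\hat c)$ dominates the padded path with error at most $Q^2\Lambda\delta\le Q^{-17}$.

Let $x,y$ attain $h_k(W)$. Take the question in which the first state is uniform on $\{x,y\}$, the last state follows the chain, and $f=\pm1$ indicates the first state. By~\eqref{eq:pair},
\[
h_k(\Gamma_{s^*}(\hat c))\ge\tfrac12h_k(W)-Q^{-17}\ge r^{-O_n(1)}c_0/\tau_{k+1}\ge r^{-O_n(r^2)}\hat c/\tau_{k+1}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:extend}
There is a partition $\cP_{k+1}$ that extends $\cP_0,\dots,\cP_k$ to a ladder with overhead $r^{O_n(r^2)}$.
\end{lemma}
\begin{proof}
Take $s$ and $c$ from Lemma~\ref{lem:good}, and round $c$ up to a power of two. Let $h=h_k(\Gamma_s(c))$, attained by states $x,y$. Then $c/h\le r^{O_n(r^2)}\tau_{k+1}$. Since $h\le2$, $c\ge1$ and $\tau_{k+1}\le400Q$, it follows that $Ac\le Q^2$ and $h\ge Q^{-2}$. So $S=\cS_k(s,Ac)$ is one of the spines used in $\cU_{k+1}$. By Lemma~\ref{lem:real}, $H(S_x,S_y)\ge\sqrt h/2$.

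As in~\cite{ABGS}, we refine $\cP_k$ by connected components. Join two states $x',y'$ if $H(S_{x'},S_{y'})<\sqrt h/(2n)$. Let $\cP_{k+1}$ be the common refinement of $\cP_k$ and the components of this graph. By the triangle inequality, $x$ and $y$ lie in different components, so the refinement is strict.

States in different components have affinity at most $\exp(-h/(8n^2))$ on $S$. With $N=\lceil8n^2\ln(n/\delta)/h\rceil$ independent copies of $S$, the most likely root state lies in the correct component except with probability $\delta$.

Choose a power of two $A'=r^{O_n(r^2)}$ with $A'\ge A$ and $A'\tau_{k+1}\ge NAc$. The tree $\cU_{k+1}(A'\tau_{k+1})$ contains $N$ independent copies of $S$, and it contains $\cU_k(A\tau_k)$. It therefore determines the class in $\cP_{k+1}$ with error at most $(k+1)\delta$. The conditions for $j\le k$ remain true with the larger overhead $A'$.
\end{proof}

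\begin{proof}[Proof of Theorem~\ref{thm:core}]
Start with the ladder $\cP_0,\cP_1$, and apply Lemma~\ref{lem:extend} until the last partition $\cP_k$ separates $a$ from $b$. This takes fewer than $n$ steps, so the final overhead is still $A=r^{O_n(r^2)}$. For large $r$, we have $k\le r$ and $A\tau_k\le400AQ\le c_r$. Hence $\cU_r(c_r)$ contains $\cU_k(A\tau_k)$, and it tells $a$ from $b$ with error at most $n\delta$ in the perturbed chain.

On any fixed tree $U$, the two error probabilities of any rule sum to at least $1-\tvd(U_a,U_b)$. So this quantity has expectation at most $2n\delta$. Conditioning on the size of the tree at most doubles the expectation. The conditioned tree has at most $Q^2$ edges, so undoing the perturbation adds at most $2Q^{-2}$. The total is at most $3Q^{-2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABG} A.~Azarmehr, S.~Behnezhad, and A.~Ghafari. Caterpillar of thoughts: The optimal test-time algorithm for large language models. arXiv:2603.22784, 2026.

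\bibitem{ABGS} A.~Azarmehr, S.~Behnezhad, A.~Ghafari, and M.~Sudan. Markov chains with rewinding. arXiv:2602.16028, 2026.

\bibitem{BRR} S.~Behnezhad, M.~Roghani, and A.~Rubinstein. Sublinear time algorithms and complexity of approximate maximum matching. In \emph{STOC}, 2023.

\bibitem{BE} P.~Borwein and T.~Erd\'elyi. Nikolskii-type inequalities for shift invariant function spaces. \emph{Proc. Amer. Math. Soc.}, 134, 2006.

\bibitem{CGC} F.~R.~K. Chung, R.~L. Graham, and D.~Coppersmith. On trees containing all small trees. In \emph{The Theory and Applications of Graphs}. Wiley, 1981.

\bibitem{CGFS} F.~R.~K. Chung, R.~L. Graham, P.~Frankl, and J.~B. Shearer. Some intersection theorems for ordered sets and graphs. \emph{J. Combin. Theory Ser. A}, 43, 1986.

\bibitem{KM} J.~K\"orner and K.~Marton. Comparison of two noisy channels. In \emph{Topics in Information Theory}. North-Holland, 1977.

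\bibitem{LS} K.~G. Larsen and A.~Skou. Bisimulation through probabilistic testing. \emph{Information and Computation}, 94, 1991.

\bibitem{Lovasz} L.~Lov\'asz. Submodular functions and convexity. In \emph{Mathematical Programming: The State of the Art}. Springer, 1983.

\bibitem{MP} A.~Makur and Y.~Polyanskiy. Comparison of channels: Criteria for domination by a symmetric channel. \emph{IEEE Trans. Inform. Theory}, 64, 2018.

\bibitem{Mandelbrot} B.~B. Mandelbrot. Intermittent turbulence in self-similar cascades: Divergence of high moments and dimension of the carrier. \emph{J. Fluid Mech.}, 62, 1974.

\bibitem{NWF} G.~L. Nemhauser, L.~A. Wolsey, and M.~L. Fisher. An analysis of approximations for maximizing submodular set functions, I. \emph{Math. Programming}, 14, 1978.

\bibitem{OP} O.~Ordentlich and Y.~Polyanskiy. Strong data processing constant is achieved by binary inputs. \emph{IEEE Trans. Inform. Theory}, 68, 2022.

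\bibitem{PW} Y.~Polyanskiy and Y.~Wu. Strong data-processing inequalities for channels and Bayesian networks. In \emph{Convexity and Concentration}. Springer, 2017.

\bibitem{ST} D.~D. Sleator and R.~E. Tarjan. A data structure for dynamic trees. \emph{J. Comput. System Sci.}, 26, 1983.

\end{thebibliography}
\end{document}
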